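\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of scattering rigidity]{A short proof of the scattering rigidity of $D^n\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Croke's theorem that the flat product $D^n\times S^1$, $n\geq 2$, is scattering rigid. That is, it is determined among all compact connected Riemannian manifolds with the same boundary by the map sending the initial vector of an entering geodesic to its exit vector.

The difficulty is to show that almost no geodesic of a competing manifold is trapped. We deduce this from one Lipschitz function and the fact that a shortest path has no corner. One integration then gives the isometry. The proof uses no boundary jet determination, no Busemann functions and no earlier rigidity theorem.
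\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the first global scattering rigidity theorem for a manifold with trapped geodesics, that is, geodesics which remain in the manifold for an infinite time.

Let $(M,\partial M,g)$ be a smooth compact connected Riemannian manifold with boundary, with inward unit normal $\nu$. Write $U^+\partial M$ and $U^-\partial M$ for the unit vectors $V$ at boundary points with $\langle V,\nu\rangle\geq 0$ and $\langle V,\nu\rangle\leq 0$ respectively. The scattering map $S:U^+\partial M\to U^-\partial M$ sends $V$ to the velocity with which the geodesic starting at $V$ first returns to the boundary, and is undefined if there is no return. We will only use $S$ on vectors transverse to the boundary, so conventions about tangent vectors do not matter.

An isometry $\partial M_1\to\partial M$ identifies $U^\pm\partial M_1$ with $U^\pm\partial M$. The two manifolds have the same {\em scattering data} if their scattering maps then agree, and the same {\em lens data} if the return times agree too. We call $M$ {\em scattering rigid} if, whenever $M_1$ has the same scattering data, the boundary isometry extends to an isometry $M_1\to M$.

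\begin{theorem}[Croke \cite{Cr14}]
\label{main}
Let $n\geq 2$, let $D^n$ be a closed ball in $\R^n$, and let $S^1$ be a circle of any length. Then the flat product $D^n\times S^1$ is scattering rigid.
\end{theorem}

Nothing is assumed about the topology, boundary convexity, conjugate points or trapped geodesics of $M_1$.

Rigidity can fail when geodesics are trapped, as the examples in \cite{Cr91,Cr-Kl94} show. Other positive results that allow trapping include the local theorem of \cite{St-Uh09} and the work \cite{Gu17} on hyperbolic trapped sets. Neither contains Theorem \ref{main}, and the only earlier proof we know is the one in \cite{Cr14}. That proof recovers the lens data by an intersection number argument. It then uses the determination of the boundary jet of the metric \cite{L-S-U03} to attach a flat exterior to $M_1$, and controls the trapped set through uniform $C^{1,1}$ estimates and a maximum principle for a family of Busemann functions. It ends by quoting either the solution of the Hopf conjecture \cite{Bu-Iv94} or a volume rigidity theorem from \cite{Cr-Kl98}.

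We keep Croke's plan, which is to recover the lengths, show that the trapped set has measure zero, and apply Santal\'o's formula. Each step is done more simply.
\begin{itemize}
\item The lengths are recovered by differentiating at a single boundary point (Lemma \ref{lengths}). No topology is involved.
\item The $S^1$ coordinate has a $1$-Lipschitz extension to $M_1$, and it changes at unit rate along any limit of nearly vertical geodesics. Two such limits cannot cross. This replaces all of the Busemann function analysis (Proposition \ref{trapped}).
\item The extended coordinates are shown to form an isometry by the single inequality (\ref{energy}).
\end{itemize}
Beyond basic Riemannian geometry we use only invariance of domain, Rademacher's theorem and Santal\'o's formula.

Several ingredients are borrowed. From \cite{Cr14} come the observation that the two return times differ by a constant, the conclusion of Proposition \ref{trapped}, and its reduction to limits of nearly vertical geodesics. Lemma \ref{convex} contains a case of Bishop's theorem \cite{Bi74}, proved by a differential inequality as in \cite{B-C-G-S11}. Extending coordinates as Lipschitz functions is the method of Besicovitch and Gromov \cite{Be52,Gr83}; we use McShane's formula \cite{Mc34}, as Ivanov does in \cite{Iv11}. The corner argument of Lemma \ref{corner} is classical \cite{Mo24}, and the map in Lemma \ref{homeo} has a two dimensional analogue in \cite{Cr-He16}. Averaging a quadratic inequality over the geodesic flow is an idea found in \cite{Cr-Fa90,Bu-Iv94}.

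Croke also treats products of $S^1$ with certain nonpositively curved balls, and we recover that theorem in Section \ref{gens}. The case $n=1$ is not considered here. See \cite{Cr-He16} for the lens rigidity of the flat cylinder, and \cite{We15} for the passage from scattering data to lens data on simple surfaces.

\section{The case of $D^n\times S^1$, $n\geq 2$}
\label{flat}

After scaling, $D^n$ is the unit ball and $S^1=\R/\lambda\Z$. We use coordinates $(x_1,\dots,x_n,t)$ on $M=D^n\times S^1$, with coordinate vectors $e_1,\dots,e_{n+1}$, and call $\pm e_{n+1}$ vertical. Let $(M_1,\partial M_1,g_1)$ have the same scattering data as $M$, and identify the two boundaries.

Write vectors of $U^+\partial M_1=U^+\partial M$ as $V=(q,\xi)$, where $q\in\partial M$ and $\xi=(\xi',\xi_{n+1})\in\R^n\times\R$. If $V$ is not vertical and $a=\langle V,\nu\rangle$, then the line $q+s\xi$ leaves $M$ at time
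\begin{equation}
\label{ell}
\ell(V)=\frac{2a}{|\xi'|^2}\leq \frac 2{|\xi'|},
\end{equation}
with normal component $-a$. Let $\V$ be the set of $V$ with $a>0$. It is connected because $n\geq 2$.

Extend $g_1$ in any smooth way to the double of $M_1$. The geodesic $\gamma_v(s)$ of this metric with initial vector $v$ is then defined for all $s$ and is smooth in $(v,s)$. Fix a smooth function $\rho$ on the double that is positive on the interior of $M_1$ and, near $\partial M_1$, is the signed distance to $\partial M_1$. For $V\in\V$, the part of $\gamma_V$ from $s=0$ to its first return to the boundary will be called a {\em chord}. By hypothesis this return exists and is transverse.

\begin{lemma}
\label{lengths}
For every $V\in\V$ the chord $\gamma_V$ has length $\ell(V)$.
\end{lemma}

{\bf Proof:} By transversality the length is a smooth function on $\V$. The first variation formula expresses its differential in terms of $S$ and the boundary metric, so the length is $\ell(V)+C$ for a constant $C$. Since $\inf\ell=0$ we have $C\geq 0$. Suppose that $C>0$.

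Fix a boundary point and a unit vector $w$ there orthogonal to $\nu$ and $e_{n+1}$. For $a^2+b^2<1$ put
$$V(a,b)=a\nu+bw+\sqrt{1-a^2-b^2}\,e_{n+1},\qquad h(a,b,s)=\rho\big(\gamma_{V(a,b)}(C+s)\big).$$
The function $h$ is smooth. For $a>0$ and $\ell=2a/(a^2+b^2)$ it satisfies
\begin{equation}
\label{h}
h(a,b,\cdot)\geq 0\ \text{ on }[-C,\ell],\qquad h(a,b,\ell)=0,\qquad h_s(a,b,\ell)=-a.
\end{equation}

Fix $b\neq 0$. By continuity (\ref{h}) also holds at $a=0$, where $\ell=0$ and $\partial\ell/\partial a=2/b^2$. So at the point $(0,b,0)$ we have $h=h_s=0$ and, because $C>0$, also $h_{ss}\geq 0$. Differentiating the two equations in (\ref{h}) with respect to $a$ gives, at the same point,
$$h_a=0,\qquad h_{as}=-1-\frac 2{b^2}h_{ss}\leq -1.$$
Letting $b\to 0$, we conclude that $h_a(0,0,s)<0$ for some small $s>0$.

Fix this $s$. By (\ref{h}), $h(a,b,s)=0$ on the curve $\ell=s$, which is the circle $2a=s(a^2+b^2)$ with the origin removed. Hence $h(0,0,s)=0$. Also $h(a,0,s)\geq 0$ for small $a>0$, since there $\ell=2/a>s$. Thus $h_a(0,0,s)\geq 0$, a contradiction.
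\qed

\begin{lemma}
\label{convex}
A geodesic $\gamma:[0,T]\to M_1$ that starts tangent to the boundary stays in the boundary.
\end{lemma}

{\bf Proof:} Let $W$ be a nonvertical unit vector tangent to the boundary, and let $V_k\in\V$ tend to $W$. The lengths of the chords $\gamma_{V_k}$ tend to $0$, and $\rho$ has an interior maximum along each of them. Hence $\Hess\rho(W,W)\leq 0$. By continuity this holds for vertical $W$ too. Since $\Hess\rho(\nu,\cdot)=0$, we get $\Hess\rho\leq 0$ at boundary points. By smoothness and compactness, $\Hess\rho\leq K^2\rho\, g_1$ on $M_1$ for some $K>0$.

Now $y=\rho\circ\gamma\geq 0$ satisfies $y(0)=y'(0)=0$ and $y''\leq K^2y$. So $e^{-Ks}(y'+Ky)$ is nonincreasing, which gives $y'\leq -Ky\leq 0$ and $y\equiv 0$.
\qed

\begin{lemma}
\label{extend}
Let $X$ be $M_1$ or its universal cover. Let $f$ be a smooth function on $\partial X$ with $|df|\leq 1$, whose values at the two ends of any (lifted) chord differ by at most the length of that chord. Then
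\begin{equation}
\label{mcshane}
u(p)=\inf_{q\in\partial X}\big(f(q)+d(q,p)\big)
\end{equation}
is a $1$-Lipschitz extension of $f$ to $X$.
\end{lemma}

{\bf Proof:} It suffices to show that $f(q')-f(q)\leq d(q,q')$ for $q,q'\in\partial X$. Extend $f$ smoothly to $X$ with zero normal derivative, and let $c$ be a unit speed shortest path in $X$ from $q$ to $q'$. The Lipschitz function $f\circ c$ has derivative at most $1$ almost everywhere on the closed set $c^{-1}(\partial X)$. On each complementary interval $c$ is a geodesic, and so a chord by Lemma \ref{convex}. The integral of $(f\circ c)'$ over such an interval is therefore at most its length. Adding these contributions gives the claim.
\qed

\bigskip

Between the ends of the chord $\gamma_V$ the coordinate $x_i$ changes by $\ell(V)\xi_i$. So $x_1,\dots,x_n$ extend from the boundary to $1$-Lipschitz functions $u_1,\dots,u_n$ on $M_1$.

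Say that a function $u$ {\em calibrates} a unit vector $v$ at an interior point $p$ if $u(\gamma_v(s))=u(p)+s$ for all small $|s|$.

\begin{lemma}
\label{corner}
A $1$-Lipschitz function defined near an interior point $p$ calibrates at most one unit vector at $p$.
\end{lemma}

{\bf Proof:} If $u$ calibrates $v$ and $w$, then for small $s>0$
$$2s=u(\gamma_v(s))-u(\gamma_w(-s))\leq d(\gamma_w(-s),\gamma_v(s)).$$
The broken geodesic from $\gamma_w(-s)$ through $p$ to $\gamma_v(s)$ is thus a shortest path. It has no corner, so $v=w$.
\qed

\bigskip

The segments in the direction $e_1$, some of which are single boundary points, partition $M$. So each point of $M$ can be written as $q+se_1$, where $q$ is the initial point of its segment, and $q$ and $s$ depend continuously on the point. Define a continuous map $\Phi:M\to M_1$ by
$$\Phi(q+se_1)=\gamma_{(q,e_1)}(s).$$
By Lemma \ref{lengths} it is the identity on the boundary and maps interior to interior.

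\begin{lemma}
\label{homeo}
$\Phi$ is a homeomorphism.
\end{lemma}

{\bf Proof:} Along a chord $\gamma_{(q,e_1)}$ the function $u_1$ increases by the full length, so it calibrates the tangent vectors of the chord. If $\Phi(q+se_1)=p$ is interior, then $p$ determines the tangent vector by Lemma \ref{corner}, and following the geodesic back to the boundary recovers $q$ and $s$. Thus $\Phi$ is injective. Its image meets the connected interior of $M_1$ in a set that is open by invariance of domain and relatively closed by compactness. So $\Phi$ is a continuous bijection of compact manifolds.
\qed

\bigskip

We can now extend the last coordinate. A lift of $\Phi$ identifies the boundary of the universal cover of $M_1$ with $S^{n-1}\times\R$, on which $t$ is real valued. The change in $t$ between the ends of a lift of $\gamma_V$ is continuous in $V\in\V$ and is congruent to $\ell(V)\xi_{n+1}$ modulo $\lambda$. Both quantities vanish when $\xi=e_1$, and $\V$ is connected, so they are always equal. Hence Lemma \ref{extend} applies to $t$. By (\ref{mcshane}) the generating deck transformation adds $\lambda$ to the extension, which therefore descends to a $1$-Lipschitz map $u_{n+1}:M_1\to S^1$. Altogether,
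$$F=(u_1,\dots,u_{n+1}):M_1\to\R^n\times S^1$$
is the identity on the boundary, has $1$-Lipschitz components, and satisfies
\begin{equation}
\label{mean}
\int_0^{\ell(V)}(F\circ\gamma_V)'(s)\,ds=\ell(V)\,\xi\qquad\text{for all }V=(q,\xi)\in\V.
\end{equation}

\begin{proposition}
\label{trapped}
At each interior point $p$ of $M_1$, all but at most two unit vectors are tangent to chords.
\end{proposition}

{\bf Proof:} Let $U_p$ be the unit sphere at $p$, and let $A\subset U_p$ consist of the vectors tangent to chords. The set $A$ is open by transversality and nonempty by Lemma \ref{homeo}. Let $v\in\partial A=\overline A-A$. Choose chords through $p$ whose tangent vectors at $p$ converge to $v$ and whose initial vectors $V_k=(q_k,\xi_k)$ converge to some $V\in U^+\partial M$.

The vector $V$ is vertical. For otherwise $\ell(V)=\lim\ell(V_k)\geq d(p,\partial M_1)>0$, so that $V\in\V$ and $v$ is tangent to the chord $\gamma_V$.

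Let $u=\pm u_{n+1}$, according as $V$ points up or down. For large $k$, by (\ref{mean}) and (\ref{ell}),
$$\int_0^{\ell(V_k)}\big(1-(u\circ\gamma_{V_k})'\big)\,ds=\ell(V_k)\Big(1-\sqrt{1-|\xi_k'|^2}\Big)\leq\ell(V_k)|\xi_k'|^2\leq 2|\xi_k'|.$$
The integrand is nonnegative and the right side tends to $0$. Each chord continues for a time at least $d(p,\partial M_1)$ on both sides of $p$. Passing to the limit, we see that $u$, regarded near $p$ as real valued, calibrates $v$.

By Lemma \ref{corner} there is at most one such $v$ for each sign. So $\partial A$ has at most two points, and its complement in the $n$-sphere $U_p$ is connected. Since $A$ is nonempty, open and closed in this complement, $A=U_p-\partial A$.
\qed

\bigskip

{\bf Proof of Theorem \ref{main}:} Give $\V$ the measure $d\mu=\langle V,\nu\rangle\,dq\,d\xi$. Santal\'o's formula \cite[Chapter 19]{Sa76} says that the map $(V,s)\mapsto\gamma_V'(s)$, $0<s<\ell(V)$, carries $d\mu\,ds$ to the Liouville measure $dv$ on the set of unit vectors tangent to chords. By Proposition \ref{trapped} this set has full measure in the unit tangent bundle $UM_1$.

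By Rademacher's theorem $F$ is differentiable at almost every $p$. At such a point the average of $|dF(v)|^2$ over $U_p$ is $\frac 1{n+1}\sum_i|du_i|^2\leq 1$. Expanding the square and using (\ref{mean}), we obtain
\begin{equation}
\label{energy}
\begin{split}
\int_\V\int_0^{\ell(V)}\big|(F\circ\gamma_V)'-\xi\big|^2\,ds\,d\mu
&=\int_\V\int_0^{\ell(V)}\big(|(F\circ\gamma_V)'|^2-1\big)\,ds\,d\mu\\
&=\int_{UM_1}\big(|dF(v)|^2-1\big)\,dv\ \leq\ 0.
\end{split}
\end{equation}
Hence for almost every chord, and by continuity for every chord,
\begin{equation}
\label{straight}
F(\gamma_V(s))=q+s\xi,\qquad 0\leq s\leq\ell(V).
\end{equation}

Taking $\xi=e_1$ shows that $F=\Phi^{-1}$, a homeomorphism onto $M$. Let $p$ be an interior point where $F$ is differentiable. Vectors tangent to chords are dense in $U_p$, so (\ref{straight}) shows that $dF_p$ is a linear isometry and that $F(\exp_pz)=F(p)+dF_p(z)$ for $|z|<d(p,\partial M_1)$. Such points $p$ are dense, so their normal balls cover the interior, and $F$ is smooth there. Taking $V=\nu$ in (\ref{straight}) shows that $F$ is the identity in boundary normal coordinates, so it is smooth up to the boundary. Finally, $dF$ is isometric on a dense set and hence everywhere. Thus $F:M_1\to M$ is an isometry which is the identity on the boundary.
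\qed

\section{Generalizations}
\label{gens}

Until the final integration only the coordinates $x_1$ and $t$ were needed. For this reason the method also gives the more general theorem of \cite{Cr14}, again without using \cite{Cr-Kl98}.

\begin{theorem}[Croke \cite{Cr14}]
Let $n\geq 2$, let $N^{n-1}$ be complete, simply connected and nonpositively curved, and let $D$ be a closed ball in $\R\times N$. Then $M=D\times S^1$ is scattering rigid.
\end{theorem}

{\bf Proof:} Let $R$ be the radius of $D$, let $x_1$ be the coordinate on $\R$, and let $e_1=\nabla x_1$. For a unit vector $V$ put $\xi_1=dx_1(V)$ and $\xi_{n+1}=dt(V)$, and let $\xi'$ be its component tangent to $D$. Then $\xi_1$, $\xi_{n+1}$ and $|\xi'|$ are constant along geodesics of $M$.

We first replace (\ref{ell}). Geodesics of $D$ minimize, and the second fundamental form $II$ of $\partial D$ is positive definite. So geodesics of $M$ that enter transversely leave transversely, and $\ell\leq 2R/|\xi'|$. Along the geodesic of $M$ with initial vector $V$, the distance to the boundary divided by $s$ is a smooth function of $(V,s)$ near $s=0$. The implicit function theorem, applied to this quotient, shows that $\ell$ extends smoothly by $0$ to the nonvertical vectors tangent to the boundary. For $V(a,b)$ with $b\neq0$ fixed, it gives $\ell=2a/\kappa+O(a^2)$ with $\kappa=b^2II(w,w)>0$, and the normal component at exit is $-a+O(a^2)$.

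In Lemma \ref{lengths} we therefore still get $h_a=0$ and $h_{as}=-1-2h_{ss}/\kappa\leq -1$. Moreover $\ell$ runs continuously from $0$ to $2R/r$ along the quarter circle from $(a,b)=(0,r)$ to $(r,0)$. So the set $\ell=s$ still accumulates at the origin, and $\ell>s$ at $(a,0)$ for small $a>0$. This proves Lemma \ref{lengths} for $M$. The remaining lemmas, the construction of $u_1$ and $u_{n+1}$, and Proposition \ref{trapped} now apply as written, with $2R$ in place of $2$ in the bound on $\ell$.

Santal\'o's formula gives $\Vol(UM_1)=\int_\V\ell\,d\mu=\Vol(UM)$. Applying it in both manifolds, we get in place of (\ref{energy})
\begin{align*}
\int_\V\int_0^{\ell(V)}\big((u_1\circ\gamma_V)'-\xi_1\big)^2\,ds\,d\mu
&=\int_{UM_1}du_1(v)^2\,dv-\int_{UM}dx_1(v)^2\,dv\\
&\leq\frac{\Vol(UM_1)-\Vol(UM)}{n+1}=0.
\end{align*}
So $u_1(\gamma_V(s))=x_1(q)+s\xi_1$ on every chord. As in Section \ref{flat} this makes $u_1$ smooth. Its Hessian vanishes on a dense set of unit vectors, so $\nabla u_1$ is parallel. The same formula shows that $\nabla u_1$ corresponds to $e_1$ at boundary points.

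It follows that $\Phi$ carries the flow of $e_1$ to the flow of $\nabla u_1$. Both flows are by local isometries. At a point where $e_1$ points strictly inward, $d\Phi$ is the identity on $T\partial M$ and sends $e_1$ to $\nabla u_1$, so it is a linear isometry. Hence $\Phi$ is a Riemannian isometry between the interiors. By continuity it preserves distances on all of $M$. Since it fixes the boundary, it is the identity in boundary normal coordinates, and so it is the required isometry.
\qed

\begin{thebibliography}{B-C-G-S11}

\bibitem[B-C-G-S11]{B-C-G-S11} R. Bartolo, E. Caponio, A. V. Germinario and M. S\'anchez, {\em Convex domains of Finsler and Riemannian manifolds}, Calc. Var. Partial Differential Equations {\bf 40} (2011), 335--356.

\bibitem[Be52]{Be52} A. S. Besicovitch, {\em On two problems of Loewner}, J. London Math. Soc. {\bf 27} (1952), 141--144.

\bibitem[Bi74]{Bi74} R. L. Bishop, {\em Infinitesimal convexity implies local convexity}, Indiana Univ. Math. J. {\bf 24} (1974), 169--172.

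\bibitem[Bu-Iv94]{Bu-Iv94} D. Burago and S. Ivanov, {\em Riemannian tori without conjugate points are flat}, Geom. Funct. Anal. {\bf 4} (1994), 259--269.

\bibitem[Cr91]{Cr91} C. Croke, {\em Rigidity and the distance between boundary points}, J. Differential Geom. {\bf 33} (1991), 445--464.

\bibitem[Cr14]{Cr14} C. Croke, {\em Scattering rigidity with trapped geodesics}, Ergodic Theory Dynam. Systems {\bf 34} (2014), 826--836; arXiv:1103.5511.

\bibitem[Cr-Fa90]{Cr-Fa90} C. Croke and A. Fathi, {\em An inequality between energy and intersection}, Bull. London Math. Soc. {\bf 22} (1990), 489--494.

\bibitem[Cr-He16]{Cr-He16} C. Croke and P. Herreros, {\em Lens rigidity with trapped geodesics in two dimensions}, Asian J. Math. {\bf 20} (2016), 47--57; arXiv:1108.4938.

\bibitem[Cr-Kl94]{Cr-Kl94} C. Croke and B. Kleiner, {\em Conjugacy and rigidity for manifolds with a parallel vector field}, J. Differential Geom. {\bf 39} (1994), 659--680.

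\bibitem[Cr-Kl98]{Cr-Kl98} C. Croke and B. Kleiner, {\em A rigidity theorem for simply connected manifolds without conjugate points}, Ergodic Theory Dynam. Systems {\bf 18} (1998), 807--812.

\bibitem[Gr83]{Gr83} M. Gromov, {\em Filling Riemannian manifolds}, J. Differential Geom. {\bf 18} (1983), 1--147.

\bibitem[Gu17]{Gu17} C. Guillarmou, {\em Lens rigidity for manifolds with hyperbolic trapped sets}, J. Amer. Math. Soc. {\bf 30} (2017), 561--599.

\bibitem[Iv11]{Iv11} S. Ivanov, {\em On Gromov--Hausdorff stability in a boundary rigidity problem}, Geom. Topol. {\bf 15} (2011), 677--697; arXiv:1005.1052.

\bibitem[L-S-U03]{L-S-U03} M. Lassas, V. Sharafutdinov and G. Uhlmann, {\em Semiglobal boundary rigidity for Riemannian metrics}, Math. Ann. {\bf 325} (2003), 767--793.

\bibitem[Mc34]{Mc34} E. J. McShane, {\em Extension of range of functions}, Bull. Amer. Math. Soc. {\bf 40} (1934), 837--842.

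\bibitem[Mo24]{Mo24} M. Morse, {\em A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. {\bf 26} (1924), 25--60.

\bibitem[Sa76]{Sa76} L. A. Santal\'o, {\em Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

\bibitem[St-Uh09]{St-Uh09} P. Stefanov and G. Uhlmann, {\em Local lens rigidity with incomplete data for a class of non-simple Riemannian manifolds}, J. Differential Geom. {\bf 82} (2009), 383--409.

\bibitem[We15]{We15} H. Wen, {\em Simple Riemannian surfaces are scattering rigid}, Geom. Topol. {\bf 19} (2015), 2329--2357.

\end{thebibliography}

\end{document}
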